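# Optimal Correlation in Extensive-Form Games of Bounded Width

Claude

*Autonomous unpublished manuscript*

## Abstract

Farina, Bianchi and Sandholm showed that optimal coarse correlated equilibria can be computed in polynomial time in two-player games without chance moves. We extend this to all perfect-recall games of bounded *width*, with chance moves and any number of players. In a game with $N$ nodes and width at most $k$, an optimal NFCCE, EFCCE or EFCE is given by a linear program of size $N^{O(k)}$. The exponent is optimal up to a constant factor.

Bounded width covers both classes known to be tractable: triangle-free games and games of bounded information complexity. It also covers new classes, including timeable two-player games with a bounded amount of private chance and arbitrary hidden actions. Finally, we determine exactly when the von Stengel–Forges constraints describe the polytope of correlation plans.

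## 1. Previous results

We study the maximization of a linear objective, such as welfare, over normal-form coarse correlated equilibria (NFCCE), extensive-form coarse correlated equilibria (EFCCE), or extensive-form correlated equilibria (EFCE).

Farina, Bianchi and Sandholm [1] introduced EFCCE. They gave polynomial-size linear programs for optimal NFCCE and EFCCE in two-player games without chance, following [2] for EFCE and [3] for NFCCE. With chance or a third player, the decision problems are NP-complete [1, 2, 3, 7]. The best positive results we know of are the following.

- **Triangle-free games.** Farina and Sandholm [4] gave polynomial algorithms for two-player triangle-free games, which include those with public chance. In these games the polytope $\Xi$ of correlation plans equals its von Stengel–Forges relaxation $\mathcal V$. They also showed that $\Xi=\mathcal V$ exactly when $\mathcal V$ is integral, but did not determine which games have this property.
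- **Bounded information complexity.** For timeable games of information complexity $k$, branching factor $b$ and depth $d$, Zhang, Farina, Celli and Sandholm [5] gave programs of size $O^*((b+1)^k)$ for NFCCE, $O^*((b+d-1)^k)$ for EFCCE and $O^*((bd)^k)$ for EFCE. Their algorithm can be exponential on triangle-free games [5, Table 1].
- **Team games.** Zhang and Sandholm [6] used tree decompositions to solve zero-sum team games of bounded *reachable width*. As explained in [5], that construction does not extend to general-sum correlation.

## 2. Definitions and new results

Let $\Gamma$ be a finite $n$-player game with perfect recall, chance moves, rational data and $N$ nodes. We write *infoset* for information set.

### Plans

A *move* is a pair $(I,a)$ of an infoset and an action at it. Let $\mathrm{past}(I)$ be the sequence of moves made by the owner of $I$ before reaching $I$. We also treat sequences as sets. Write $I\prec J$ if $\mathrm{past}(J)$ contains a move at $I$. This is a forest order, in which infosets of different players are incomparable.

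A *plan* is a set $S$ of moves, of any players, with at most one move per infoset, such that $(I,a)\in S$ implies $\mathrm{past}(I)\subseteq S$. Its infosets form $\mathrm{dom}\,S$. Its *frontier* is
$$F(S)=\{I\notin \mathrm{dom}\,S:\ \mathrm{past}(I)\subseteq S\}.$$
For $I\in F(S)$, write $S+(I,a)$ for the extended plan.

A *profile* is a plan $\pi$ with empty frontier, that is, a tuple of reduced pure strategies. Every plan extends to a profile. The infosets in $\mathrm{dom}\,\pi$ are *active*.

### Correlation plans

The *connection graph* $H$ joins two distinct infosets if some root-to-leaf path meets both. By perfect recall, two infosets of the same player are adjacent exactly when they are comparable. Perfect recall also gives a domination property:

> **(D)** If $I\preceq J$, every infoset equal or adjacent to $J$ is equal or adjacent to $I$.

Let $\mathcal R$ be the set of plans whose domain is a clique of $H$. These are the tuples of pairwise relevant sequences of [1]. For $R\in\mathcal R$, put $\xi^\pi(R)=1$ if $R\subseteq\pi$, and $\xi^\pi(R)=0$ otherwise. The polytope of correlation plans is $\Xi=\mathrm{conv}\{\xi^\pi:\pi\text{ a profile}\}$.

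### Width

A *tree decomposition* of a graph assigns a set of vertices, called a bag, to each node of a tree. Each edge must lie in some bag, and the bags containing any given vertex must form a nonempty subtree.

For a set $X$ of infosets, let $\alpha(X)$ be the size of a largest antichain in $X$. In a forest order this equals the number of maximal elements of $X$. It is monotone and subadditive in $X$.

Let $H_\pi$ be the subgraph of $H$ induced by the active infosets. Define
$$w(\Gamma)=\max_{\pi}\ \min_{\text{tree decompositions of }H_\pi}\ \max_{\text{bags }X}\ \alpha(X).$$
A chain of decisions costs only one unit, however long it is. Moreover, the decomposition may depend on the profile.

**Theorem 1 (algorithm).** Given $\Gamma$ and an integer $k\ge w(\Gamma)$, one can construct in time $N^{O(k)}$ a system of linear equations, in at most $N^{k+1}$ nonnegative variables, whose solution set maps affinely onto $\Xi$. An NFCCE, EFCCE or EFCE maximizing any linear function on $\Xi$ can be computed exactly in time $N^{O(k)}$ times a polynomial in the input length.

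No decomposition has to be supplied, and the game need not be timeable.

### Games of small width

A graph is *chordal* if it has no *hole*, meaning an induced cycle of length at least four. Call $\Gamma$ *chordal* if every $H_\pi$ is chordal.

A game is *timeable* if the nodes of each infoset have equal depth. In such a game, relate two nodes of equal depth if they have descendants in a common infoset. Each node counts as its own descendant. The classes of the generated equivalence relation are the *public states*.

- The *information complexity* [5] is the largest number of distinct player sequences at the nodes of one public state. We use the convention of [6] that the sequence of the player to move includes her current infoset.
- The *reachable width* [6] is the largest number of nodes of one public state reached by one profile. A profile *reaches* a node if it contains all player moves on the path to that node.

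**Theorem 2 (scope).**

(a) A chordal $n$-player game has width at most $n$. Every two-player triangle-free game is chordal.

(b) A timeable game of information complexity $k$ has width at most $k$.

(c) A timeable two-player game of reachable width $r$ has width at most $2r+1$.

Thus one algorithm is polynomial on the classes of both [4] and [5]. Parts (a) and (c) also give new classes, illustrated in Section 6.

### Exactness of the von Stengel–Forges constraints

Let $\mathcal V$ consist of the vectors $v\in\mathbb R_{\ge0}^{\mathcal R}$ with $v(\emptyset)=1$ and
$$\sum_a v(R+(I,a))=v(R)\tag{1}$$
whenever $I\in F(R)$ and $\mathrm{dom}\,R\cup\{I\}$ is a clique. For two players this is the polytope of [2, 4].

For sequences $\sigma_1,\sigma_2$ of the players in a two-player game, the *local graph* $L(\sigma_1,\sigma_2)$ is the bipartite subgraph of $H$ induced by player 1's infosets with past $\sigma_1$ and player 2's infosets with past $\sigma_2$. Triangle-freeness says that no local graph contains a path with three edges. Equivalently, every local graph is a forest of stars.

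**Theorem 3 (characterization).** If $\Gamma$ is chordal, then $\mathcal V=\Xi$. The converse holds if every infoset has at least two actions. A two-player game is chordal if and only if every local graph is a forest.

The last condition can be checked in polynomial time. When it holds, the linear programs of [1] apply once chance probabilities are included.

**Theorem 4 (limits).** The following hold for two-player games. Parts (b) and (c) hold for each of the three equilibrium notions.

(a) For every $k$ there are arbitrarily large games of width at most $k+1$ in which every polyhedron that maps affinely onto $\Xi$ needs at least $N^{k/10}$ inequalities.

(b) Under the Exponential Time Hypothesis, optimal welfare in games of width at most $k$ cannot be computed in time $f(k)N^{o(k)}$, for any computable $f$.

(c) For every fixed $\ell\ge2$, computing optimal welfare is NP-hard even if every local graph is a forest or a cycle of length $2\ell$.

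This gives a dichotomy. Let $\mathcal G$ be a class of bipartite graphs that contains all forests and is closed under induced subgraphs. For games whose local graphs lie in $\mathcal G$, the problem is polynomial if $\mathcal G$ contains only forests, and NP-hard otherwise.

**Sources of ideas.** Tree decompositions along public states come from [6]. Our bag measure is a relative of the tree-independence number [12]. Recursion on components is the idea of AND/OR search [11], and the conversion of such a recursion into a linear program follows [10]. The cycle obstruction in Theorem 3 is classical in the marginal problem [13].

## 3. Proof of Theorem 1

Let $\mathcal B$ be a nonempty family of plans that is closed under taking subplans. Say that $\mathcal B$ *covers* a profile $\pi$ if $H_\pi$ has a tree decomposition in which each bag lies in $\mathrm{dom}\,S$ for some $S\in\mathcal B$ with $S\subseteq\pi$.

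**Proposition 5.** In time polynomial in $N$ and $|\mathcal B|$, one can construct a linear system in at most $N|\mathcal B|$ nonnegative variables, together with an affine map. The image of the solution set lies in $\Xi$ and contains $\xi^\pi$ for every covered profile $\pi$.

### 3.1 Components

For a plan $P$, define the set of undecided infosets
$$U(P)=\{J: I\preceq J\text{ for some }I\in F(P)\}.$$
A *component of $P$* is a connected component of $H[U(P)]$. For such a component $C$, let $P|C$ consist of the moves of $P$ whose infosets have a neighbor in $C$. For $I\in C\cap F(P)$, put
$$C_{I,a}=C\setminus\{J\succeq I:(I,a)\notin\mathrm{past}(J)\}.$$
Note that $I\notin C_{I,a}$.

**Lemma 6.** Let $C$ be a component of $P$, and let $S=P|C$.

1. The minimal elements of $C$ are $C\cap F(P)$. For every profile $\pi\supseteq P$, the set $C\cap\mathrm{dom}\,\pi$ is connected, and every member of $\mathrm{dom}\,S$ has a neighbor in it.
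2. $S$ is a plan, and $C$ is a component of $S$.
3. Let $I\in C\cap F(P)$ and $P'=P+(I,a)$. The components of $P'$ are the components $D\ne C$ of $P$ and the connected components $C'$ of $H[C_{I,a}]$. They satisfy $P'|D=P|D$ and $P'|C'=(S+(I,a))|C'$.

*Proof.* (1) Each $J\in C$ has a unique $f(J)\preceq J$ in the antichain $F(P)$. It is equal or adjacent to $J$, so it lies in $C$. This proves the first claim.

By (D), $f$ maps adjacent infosets to equal or adjacent infosets. Hence $C\cap F(P)$ is connected. Every other member of $C$ has a neighbor in this set, and by (D) so does every member of $\mathrm{dom}\,S$. The remaining claims follow because $F(P)\subseteq\mathrm{dom}\,\pi$.

(2) By (D), $S$ is a plan. If $I\in C\cap F(P)$, all infosets of $\mathrm{past}(I)$ are adjacent to $I$, so $I\in F(S)$. Thus $C\subseteq U(S)$.

Now let $J\in U(S)$ have a neighbor in $C$, and take $I\preceq J$ in $F(S)$. By (D), $I$ lies in $C$ or has a neighbor in $C$. Since $I\notin\mathrm{dom}\,S$, in either case $I\notin\mathrm{dom}\,P$. Therefore $I\in F(P)$, so $J\in U(P)$ and $J\in C$.

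(3) The set $U(P')$ is obtained from $U(P)$ by deleting $C\setminus C_{I,a}$. This identifies the components. The identities hold because $I$ has no neighbor in $D$ and because $C'\subseteq C$. ∎

By part 1, the components do not depend on how $P$ is completed. This is what allows a different decomposition for each profile.

### 3.2 Proof of Proposition 5

A *state* is a pair $(S,C)$ such that $S\in\mathcal B$, $C$ is a component of $S$, and $S|C=S$. The *initial* states are $(\emptyset,C)$ for the connected components $C$ of $H$.

A *choice* at $(S,C)$ is a triple $e=(S,I,a)$ with $I\in C\cap F(S)$ and $S+(I,a)\in\mathcal B$. Its *children* are the pairs $((S+(I,a))|C',\,C')$, where $C'$ ranges over the connected components of $H[C_{I,a}]$. By Lemma 6, the children are states. There are at most $N|\mathcal B|$ states and at most $N|\mathcal B|$ choices.

Use a variable $\lambda_e\ge0$ for each choice. For each state $s$, impose
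$$\sum_{e\text{ a choice at }s}\lambda_e=\mathbf 1[s\text{ is initial}]+\sum_{e:\ s\text{ is a child of }e}\lambda_e.\tag{2}$$
The affine map sets $\xi(\emptyset)=1$ and, for $R\ne\emptyset$,
$$\xi(R)=\sum_{(S,I,a):\ (I,a)\in R\subseteq S+(I,a)}\lambda_{(S,I,a)}.\tag{3}$$
Only coordinates $R\in\mathcal B$ can be nonzero, so the construction takes the stated time.

**Runs.** A *run* starts with $P=\emptyset$ and with the initial states pending. Each step selects a pending state and a choice $(S,I,a)$ at it. The step adds $(I,a)$ to $P$ and replaces the state by the children of the choice.

By Lemma 6 and induction, $P$ is always a plan, and the pending states are exactly the pairs $(P|C,C)$ for the components $C$ of $P$. A run is *complete* when nothing is pending. Then $P$ is a profile $\pi$.

A complete run uses each choice at most once, and the indicator vector of its choices satisfies (2). We claim that (3) maps this vector to $\xi^\pi$.

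A used choice can contribute to $\xi(R)$ only if $R\subseteq\pi$ and the choice adds the last missing move of $R$. Conversely, let $\emptyset\ne R\subseteq\pi$, and let $(S,I,a)$ be the choice that adds its last missing move. Since $\mathrm{dom}\,R$ is a clique, its other infosets are adjacent to $I$. Their moves therefore lie in $S$, and this choice contributes. The claim follows.

**The image lies in $\Xi$.** Given a solution $\lambda$, generate a random run by picking each choice at a pending state with probability proportional to $\lambda_e$. Every pending state has a positive right side in (2), so the run completes.

Children have smaller components than their parent states. By induction on decreasing $|C|$, the expected number of times a state becomes pending equals the right side of (2), and each choice $e$ is used with probability $\lambda_e$. Hence $\lambda$ is an average of indicator vectors of complete runs, and its image lies in $\Xi$.

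**Every covered profile arises from a run.** Take a decomposition showing that $\pi$ is covered, and close each bag under predecessors. This is still a tree decomposition: the new subtree of $I$ is the union of the old subtrees of the active $J\succeq I$, each of which meets the old subtree of $I$. The moves of $\pi$ at any one bag now form a member of $\mathcal B$.

Root the tree, and let $t(I)$ be the top node whose bag contains $I$. If $I\prec J$, then $t(I)$ is no deeper than $t(J)$. Order the active infosets by the depth of $t(I)$, breaking ties consistently with $\prec$. We add the moves of $\pi$ in this order.

Let $P$ be the current plan, $(I,a)$ the next move, and $C$ the component of $P$ containing $I$. We must show that $(P|C)+(I,a)\in\mathcal B$.

By Lemma 6(1), the nodes whose bags meet $C\cap\mathrm{dom}\,\pi$ form a subtree $T$. Since $I$ is the earliest member of $C\cap\mathrm{dom}\,\pi$, the top of $T$ is $t(I)$. Let $K\in\mathrm{dom}(P|C)$. By Lemma 6(1), the subtree of $K$ meets $T$. Its top is no deeper than $t(I)$, so it contains $t(I)$.

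Thus the bag at $t(I)$ contains $\mathrm{dom}(P|C)\cup\{I\}$, and the required plan belongs to $\mathcal B$. ∎

### 3.3 Equilibria

Take $\mathcal B=\{S:\alpha(\mathrm{dom}\,S)\le k\}$. Such a plan is determined by its moves at its at most $k$ maximal infosets. There are fewer than $N$ moves, so $|\mathcal B|\le N^k$.

Closing a bag under predecessors does not change $\alpha$. Hence $\mathcal B$ covers every profile when $w(\Gamma)\le k$. Proposition 5 now proves the first claim of Theorem 1.

We add the standard incentive constraints [1, 2, 5]. For a leaf $z$, let $p(z)$ be its chance probability and $u_i(z)$ the payoff of player $i$. Let $M(z)$ be the set of player moves on its path, split into $M_i(z)$ and $M_{-i}(z)$. A *trigger* of player $i$ is a pair $(Q,Z')$ of the following form, where $I$ is an infoset of $i$.

| Notion | $Q$ | $Z'$ |
|---|---|---|
| NFCCE | $\emptyset$ | all leaves |
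| EFCCE | $\mathrm{past}(I)$ | leaves below $I$ |
| EFCE | $\mathrm{past}(I)+(I,a)$ | leaves below $I$ |

A distribution with correlation plan $\xi$ is an equilibrium exactly when every trigger satisfies
$$\max_y\sum_{z\in Z'}p(z)u_i(z)\,\xi(Q\cup M_{-i}(z))\,y(M_i(z))\ \le\sum_{z\in Z':\ Q\subseteq M_i(z)}p(z)u_i(z)\,\xi(M(z)).$$
Here $y$ ranges over the sequence-form strategies of $i$, with $y(\mathrm{past}(I))=1$ for EFCCE and EFCE. Each argument of $\xi$ lies in $\mathcal R$, because its infosets lie on the path to $z$.

The maximum is a linear program over a nonempty polytope of polynomial size. Dualizing it gives polynomially many constraints that are linear in $\xi$ and the dual variables. Together with (2) and (3), these form the required program. The random run of Section 3.2 samples the optimal equilibrium. ∎

## 4. Proof of Theorem 3

The vertices of a hole in $H$ are pairwise incomparable. Indeed, if $I\prec J$ both lay on a hole, they would be consecutive on it. By (D), the other neighbor of $J$ would then be adjacent to $I$, giving a chord.

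### Chordality implies exactness

We use a theorem of Tarjan and Yannakakis [8] on *maximum cardinality search*. Suppose the vertices of a chordal graph are visited so that each next vertex has the most visited neighbors among the unvisited vertices. Then the earlier neighbors of each vertex form a clique.

Every $\xi^\pi$ satisfies (1), so $\Xi\subseteq\mathcal V$. Let $v\in\mathcal V$. Removing maximal moves one at a time and applying (1) gives $v(R)\le v(R')$ whenever $R'\subseteq R$. In particular, $\mathcal V$ is bounded.

We grow a plan $P$ from $\emptyset$, maintaining that $v(R)>0$ for all $R\in\mathcal R$ with $R\subseteq P$. At each step, select $I\in F(P)$ with the most neighbors in $\mathrm{dom}\,P$.

Let $\pi$ be any profile extending $P$. At this and every earlier step, each unvisited vertex $J$ of $H_\pi$ has some $J'\preceq J$ in the frontier at that step. By (D), $J'$ has at least as many visited neighbors as $J$. So the infosets selected so far, including $I$, begin a maximum cardinality search of $H_\pi$. The neighbors of $I$ in $\mathrm{dom}\,P$ therefore form a clique.

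Let $R^*$ consist of the moves of $P$ at these neighbors. By (D) it is a plan. Also $I\in F(R^*)$ and $v(R^*)>0$. By (1), some action $a$ has $v(R^*+(I,a))>0$. Add $(I,a)$ to $P$. Every member of $\mathcal R$ newly contained in $P$ is a subset of $R^*+(I,a)$, so the invariant is preserved.

We end with a profile $\pi$ such that the support of $\xi^\pi$ lies in the support of $v$. Then $v\pm\varepsilon(v-\xi^\pi)\in\mathcal V$ for small $\varepsilon>0$. If $v$ is a vertex, this forces $v=\xi^\pi$. Hence $\mathcal V=\Xi$.

### Exactness implies chordality

Let $I_1,\dots,I_m$ be a hole in $H_\pi$. Label two actions at each $I_j$ by $0$ and $1$. Fix an action at every other infoset, agreeing with $\pi$ where $\pi$ is defined.

For $x\in\{0,1\}^m$, let $\pi^x$ be the profile obtained by playing $x_j$ at $I_j$ and the fixed actions elsewhere. The $I_j$ are pairwise incomparable, so all remain active. Whether a plan $R$ lies in $\pi^x$ depends only on those $x_j$ with $I_j\in\mathrm{dom}\,R$.

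Attach to the edges of the hole the inconsistent conditions
$$x_1=x_2,\quad\dots,\quad x_{m-1}=x_m,\quad x_m\ne x_1.$$
For each edge $e$, exactly two vectors satisfy the conditions of all other edges, and they are complementary. Let $\mu_e$ be uniform on these two vectors.

A clique $K$ meets the hole in at most one vertex or in one edge. The marginal of $\mu_e$ on this intersection is the same for all $e\not\subseteq K$. We may therefore define
$$v(R)=\Pr_{x\sim\mu_e}[R\subseteq\pi^x]\qquad\text{for any edge }e\not\subseteq\mathrm{dom}\,R\text{ of the hole}.$$
Each equation (1) involves only one clique. All its terms can be evaluated with a single $\mu_e$, so it holds. Thus $v\in\mathcal V$.

For an edge $I_jI_l$ of the hole, consider
$$\mathrm{past}(I_j)\cup\mathrm{past}(I_l)\cup\{(I_j,a),(I_l,b)\}\in\mathcal R.$$
Its $v$-value is $1/2$ for each of the two pairs $(a,b)$ that satisfy the edge's condition. A distribution over profiles inducing $v$ would thus satisfy all $m$ conditions almost surely. This is impossible, so $v\notin\Xi$.

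### Two players

If $L(\sigma_1,\sigma_2)$ has a cycle, a shortest one is a hole of $H$. It lies in $H_\pi$ for any profile $\pi\supseteq\sigma_1\cup\sigma_2$.

Conversely, a hole of $H_\pi$ alternates between an antichain $A$ of player 1 and an antichain $B$ of player 2. We show that any cycle of $H_\pi$ with this form, induced or not, yields another that uses a subset of $B$ and whose player 1 infosets all have the same past. Applying this once for each player gives a cycle in a local graph.

Let $\sigma$ be the longest common initial segment of the pasts of the members of $A$. For $I\in A$, let $\hat I\preceq I$ be the infoset with past $\sigma$.

The infosets $\hat I$ are not all equal. Otherwise their common value would strictly precede every member of the antichain $A$, which has at least two members. All members of $A$ are active, so the move of $\pi$ at that infoset would extend $\sigma$.

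Replace each $I$ on the cycle by $\hat I$. By (D), this gives a closed walk in $H_\pi$ that visits each member of $B$ once. Regard each member of $B$ as an edge joining its two neighbors on the walk. We obtain a closed trail in a multigraph, visiting at least two vertices. It contains a cycle that is not a loop, and this is the required alternating cycle. ∎

## 5. Proof of Theorem 2

**(a)** A graph is chordal exactly when it is an intersection graph of subtrees of a tree, or equivalently when it has a tree decomposition whose bags are cliques [9]. A clique of $H$ consists of at most one chain per player, so $w\le n$. Triangle-free games are chordal by Theorem 3.

For (b) and (c), note that each infoset $I$ lies in one public state $Y_I$. The parents of the nodes of a public state also lie in one public state. So the public states form a rooted tree.

**(b)** Give each public state $Y$ the bag of all infosets met on paths from the root to $Y$, endpoints included. Every edge of $H$ lies in the bag of the public state of its deeper endpoint. If $I$ is in the bag of $Y$, it is in every bag on the path from $Y_I$ to $Y$. So this is a tree decomposition of $H$, and it restricts to one of each $H_\pi$.

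Each maximal element of the bag of $Y$ is the last infoset in its owner's sequence at some node of $Y$. There are at most $k$ of these, so $w\le k$.

*Remark.* Each such bag supports at most $(bd+1)^k$ plans. Using these plans as $\mathcal B$ in Proposition 5 gives size $O^*((bd+1)^k)$, essentially the EFCE bound of [5].

**(c)** Fix $\pi$. Call a node *$i$-reachable* if all moves of $i$'s opponent on its path belong to $\pi$. Call an active infoset *on-path* if it contains a node reached by $\pi$, and *off-path* otherwise. Predecessors of on-path infosets are on-path. We use the following fact, which is specific to two players.

> **(∗)** Let $I$ be an active infoset of player $i$ and $J$ an active infoset of the opponent. If $u\in I$ is an ancestor of $v\in J$, then $v$ is $i$-reachable and $u$ is reached.

This holds because $\mathrm{past}(J)\subseteq\pi$ and $\mathrm{past}(I)\subseteq\pi$.

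Let $B_i(Y)$ be the set of infosets of player $i$ that contain a reached node with an $i$-reachable descendant in $Y$. Put $B(Y)=B_1(Y)\cup B_2(Y)$.

*Step 1: $\alpha(B_i(Y))\le r$.* Take an antichain $I_1,\dots,I_m$ in $B_i(Y)$, with witnessing descendants $v_1,\dots,v_m\in Y$. These nodes are distinct, since no path meets two incomparable infosets of one player.

Suppose an infoset of player $i$ lies on the paths to both $v_j$ and $v_l$, where $j\ne l$. It is comparable with both $I_j$ and $I_l$, so it strictly precedes both. Both paths therefore use the move of $\pi$ there. The opponent's moves on all these paths also belong to $\pi$.

Hence the player moves on the $m$ paths form a plan. A profile extending it reaches every $v_j$, so $m\le r$.

*Step 2: the bags $B(Y)$ decompose the on-path subgraph.* An on-path infoset $I$ lies in $B(Y_I)$. If $I\in B(Y)$, it lies in every bag from $Y_I$ to $Y$.

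Let $I,J$ be adjacent and on-path, with $J$ deeper. If their owners differ, (∗) gives $I\in B(Y_J)$. If they have the same owner, the path to a reached node of $J$ meets $I$, and again $I\in B(Y_J)$.

*Step 3: the on-path neighbors of an off-path infoset $J$ lie in one bag.* Say $J$ belongs to player 2. It has an on-path neighbor, namely the infoset where a path to $J$ first departs from $\pi$. All its on-path neighbors are shallower than $J$. Otherwise (∗), or closure under predecessors, would make $J$ on-path.

Let $K$ be a deepest on-path neighbor of $J$. Every path to $J$ passes through $Y_K$. We show that each on-path neighbor $I$ of $J$ lies in $B(Y_K)$.

- If $I$ belongs to player 1, take $u\in I$ above some $v\in J$. By (∗), $u$ is reached, and the path from $u$ to $v$ meets $Y_K$ in a 1-reachable node.
- If $I$ and $K$ belong to player 2, then $I\preceq K$. The path to a reached node of $K$ meets $I$.
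- If $I$ belongs to player 2 and $K$ to player 1, take $u\in K$ above some $v\in J$. By (∗), $u$ is reached. The path to $v$ meets $I$, and it does so before $u$.

*Step 4: attach the off-path infosets.* By (∗), off-path infosets of different players are never adjacent. So the components of the off-path subgraph are the sets
$$D_J=\{J'\text{ active}:J'\succeq J\},$$
where $J$ is a minimal off-path infoset. By (D) and Step 3, all on-path neighbors of $D_J$ lie in one bag $B(Y)$.

For each $J'\in D_J$, create the bag $B(Y)\cup\{J'':J\preceq J''\preceq J'\}$. Arrange these bags along the tree $(D_J,\prec)$ and attach its root to $Y$. Doing this for every component gives a tree decomposition of $H_\pi$. Each bag has $\alpha\le2r+1$. ∎

Part (c) has no analogue for three players unless P = NP. Games without chance have $r=1$, and the hard three-player instances of [1, 2] are timeable.

## 6. Two new tractable classes

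**Bounded private chance.** Consider a timeable two-player game that begins with a chance move with $r$ outcomes, which the players may observe in any way. Suppose all later chance moves are public, so that the nodes of a public state share the same later outcomes. The players' actions may be hidden or revealed arbitrarily.

Under a fixed profile, a reached node is determined by its depth and its chance outcomes. The reachable width is therefore at most $r$, and optimal equilibria are computable in time $N^{O(r)}$.

Already $r=2$ goes beyond [4, 5]. Let player 1 see a private coin, announce a bit, and make two hidden $m$-way moves. Player 2 then moves knowing only the bit. The local graph of the empty sequences is a 4-cycle, and the information complexity is at least $2m$.

**Private information about a point in a tree.** Let chance pick a vertex $\theta$ of a tree. In each round, each player learns which cell of a partition into subtrees contains $\theta$, and then takes an action that the others do not see. The partition may depend on her own history. Adaptive threshold observations of a number are a special case.

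Each infoset has a subtree of possible values of $\theta$. Two active infosets are adjacent exactly when their subtrees meet. So the game is chordal by [9], and it is tractable for every fixed number of players.

For example, let $\theta\in\{1,\dots,m\}$ with $m\ge3$, and let two players observe $\lceil\theta/2\rceil$ and $\lfloor\theta/2\rfloor$ and move once. This game is not triangle-free, and its information complexity is at least $m/2$.

## 7. Proof of Theorem 4

**(a)** Chance picks $(s,t)\in\{1,\dots,k\}^2$ uniformly. Player 1 learns $s$ and player 2 learns $t$. Each picks one of $q$ actions without seeing the other's choice. Then $H=K_{k,k}$, so $w\le k+1$. For $q\ge\max(k,2)$,
$$N=1+k^2(1+q+q^2)\le q^5.$$

Take $q=2^m$ and read actions as bit strings. A profile is then a pair $x,y\in\{0,1\}^{km}$, and all $x_j$, $y_l$ and $x_jy_l$ are linear functions of $\xi^\pi$. The valid inequality $\sum_j(x_j+y_j-2x_jy_j)\ge0$ defines a face of $\Xi$ whose vertices have $x=y$. This face maps linearly onto $\mathrm{conv}\{xx^\top:x\in\{0,1\}^{km}\}$.

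Kaibel and Weltge [14] proved that any polyhedron projecting onto that polytope needs at least $1.5^{km}$ inequalities. Passing to a face adds no inequalities, and $1.5^{km}\ge q^{k/2}\ge N^{k/10}$. This proves (a).

In (b) and (c), both players receive the same payoff, either 0 or 1. An equilibrium of welfare 2 exists exactly when some profile wins with probability one, since such a profile is an equilibrium of all three kinds.

**(b)** We use the standard reduction from Clique. In the game above, let the actions be the vertices of a $q$-vertex graph. The players win if $s=t$ and their vertices are equal, or if $s\ne t$ and their vertices are adjacent. They can win surely exactly when the graph has a $k$-clique. Under the Exponential Time Hypothesis, this cannot be decided in time $f(k)q^{o(k)}$ [15].

**(c)** Take a 3-CNF formula. Number its literal occurrences $1,\dots,m$ so that the occurrences of each variable are consecutive. Build one rooted tree per player.

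- Player 1 has root $p_0$. For $1\le t\le m$, the children of $p_{t-1}$ are $p_t,K_{t,1},\dots,K_{t,\ell-1}$. The children of $p_m$ are $I_1,\dots,I_m$.
- Player 2 has root $q_0$. For $1\le t\le m$, the children of $q_{t-1}$ are $q_t,J_{t,1},\dots,J_{t,\ell-1}$. The children of $q_m$ are the clauses.

The non-root vertices are the infosets. At $p_t$ and $q_t$ the player either continues or ends the game with payoff 0. At a clause she selects one of its occurrences. At every other leaf she selects a truth value.

A *test* is one of the following pairs of leaves.

- The pair $(I_t,c)$, where clause $c$ contains occurrence $t$. It fails exactly when $c$ selects $t$ and the value at $I_t$ falsifies that literal.
- The pair $(I_t,J_{t,1})$. It requires equal values.
- Each consecutive pair in the list $J_{t,1},K_{t,1},\dots,J_{t,\ell-1},K_{t,\ell-1},J_{t+1,1}$, with the last entry omitted when $t=m$. These require equal values, except that $(K_{t,\ell-1},J_{t+1,1})$ always passes if occurrences $t$ and $t+1$ have different variables.

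Chance picks a test uniformly. Player 1 acts at the infosets on the path to her leaf, and then player 2 does the same. They win if neither ends the game and the test passes.

This game has perfect recall and polynomial size. The equality tests force a consistent truth assignment, and the clause tests force it to satisfy the formula. Conversely, a satisfying assignment gives a profile that passes every test. So the players can win surely exactly when the formula is satisfiable.

Infosets of different players are adjacent exactly when some test lies below both. The only local graphs with edges are those between the children of $p_s$ and the children of $q_t$, for $0\le s,t\le m$.

- If $s<t$, every child of $p_s$ except $p_{s+1}$ has degree at most one. Its only possible test partner below $q_t$ is $J_{s+2,1}$.
- If $s>t$, every child of $q_t$ except $q_{t+1}$ has degree at most one. Its only possible test partner below $p_s$ is $I_{t+1}$.
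- If $s=t=m$, every $I_j$ has degree one.
- If $s=t<m$, put $j=t+1$. The graph is the cycle $q_j,p_j,J_{j,1},K_{j,1},\dots,J_{j,\ell-1},K_{j,\ell-1}$ of length $2\ell$. Its closing edge is absent when $j=m$.

A bipartite cycle needs two vertices of degree at least two on each side, so the first three cases are forests. ∎

## 8. Limitations

The bound $k\ge w(\Gamma)$ in Theorem 1 is a promise, and we do not give a general procedure to test it. Theorem 2 supplies it for the classes above. If $k$ is too small, the program is either infeasible or returns a true equilibrium that may be suboptimal.

We do not claim that bounded width is necessary for tractability. For NFCCE and EFCCE in games of small information complexity, the specialized bounds of [5] remain smaller than ours.

## References

1. G. Farina, T. Bianchi, T. Sandholm. Coarse correlation in extensive-form games. AAAI 2020. arXiv:1908.09893.
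2. B. von Stengel, F. Forges. Extensive-form correlated equilibrium: definition and computational complexity. *Math. Oper. Res.* 33, 2008.
3. A. Celli, S. Coniglio, N. Gatti. Computing optimal ex ante correlated equilibria in two-player sequential games. AAMAS 2019.
4. G. Farina, T. Sandholm. Polynomial-time computation of optimal correlated equilibria in two-player extensive-form games with public chance moves and beyond. NeurIPS 2020. arXiv:2009.04336.
5. B. H. Zhang, G. Farina, A. Celli, T. Sandholm. Optimal correlated equilibria in general-sum extensive-form games: fixed-parameter algorithms, hardness, and two-sided column-generation. *Math. Oper. Res.*, 2025. arXiv:2203.07181.
6. B. H. Zhang, T. Sandholm. Team correlated equilibria in zero-sum extensive-form games via tree decompositions. AAAI 2022. arXiv:2109.05284.
7. V. Cheval, F. Horn, S. Paul, M. Shirmohammadi. On the complexity of the optimal correlated equilibria in extensive-form games. arXiv:2507.11509.
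8. R. E. Tarjan, M. Yannakakis. Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs. *SIAM J. Comput.* 13, 1984.
9. F. Gavril. The intersection graphs of subtrees in trees are exactly the chordal graphs. *J. Combin. Theory B* 16, 1974.
10. R. K. Martin, R. L. Rardin, B. A. Campbell. Polyhedral characterization of discrete dynamic programming. *Oper. Res.* 38, 1990.
11. R. Dechter, R. Mateescu. AND/OR search spaces for graphical models. *Artif. Intell.* 171, 2007.
12. C. Dallard, M. Milanič, K. Štorgel. Treewidth versus clique number. II. Tree-independence number. *J. Combin. Theory B* 164, 2024.
13. N. N. Vorob'ev. Consistent families of measures and their extensions. *Theory Probab. Appl.* 7, 1962.
14. V. Kaibel, S. Weltge. A short proof that the extension complexity of the correlation polytope grows exponentially. *Discrete Comput. Geom.* 53, 2015.
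15. J. Chen, X. Huang, I. A. Kanj, G. Xia. Strong computational lower bounds via parameterized complexity. *J. Comput. Syst. Sci.* 72, 2006.
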